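\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyps}[theo]{Hypotheses}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Maximal inequalities and Riesz transforms: a short proof]
{A short proof of the maximal inequalities and Riesz transform bounds for
vector-valued magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
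\keywords{Magnetic Schr\"odinger systems, maximal inequalities, Riesz
transforms, reverse H\"older weights, partial balayage}
\subjclass[2020]{35J47, 47D08, 42B20, 42B37}

\begin{abstract}
We give a short proof of the theorem of Addona, Leone, Lorenzi, Ouhabaz and
Rhandi on the operator $-\Delta_a+V$ with a nonnegative matrix potential $V$.
The scalar theorems on which the original proof depends are not assumed. The
$L^p$-maximal inequality follows from the mean value property, the first-order
Riesz transform bounds from a resolvent identity and one convex minimization,
and the zero-order bounds from H\"older's inequality. The magnetic potential
only needs to be locally square integrable.
\end{abstract}

\maketitle

\section{Introduction}

Magnetic Schr\"odinger operators with a matrix potential,
\[
-\Delta_a+V=-\sum_{k=1}^d(\partial_k-ia_k)^2+V,
\]
acting on functions $u\colon\R^d\to\CC^m$, were investigated by Addona, Leone,
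Lorenzi, Ouhabaz and Rhandi \cite{ALLOR}, after the case $a=0$ had been
considered in \cite{ALLR}. Their main theorem consists of a diamagnetic
inequality, two maximal inequalities and $L^p$-bounds for Riesz transforms of
order one and zero. Its proof relies on several substantial results for scalar
operators \cite{AB,DOY,KW,Sikora}.

In this note we prove the whole theorem by short arguments which use none of
those results. Apart from the basic theory of Sobolev spaces, forms and
semigroups, we need only the Hardy--Littlewood maximal theorem, the interpolation
theorems of Riesz--Thorin and Marcinkiewicz, and the two textbook inequalities
\eqref{eq:weights} for reverse H\"older weights.

Three nonnegative self-adjoint operators appear below. They are defined by forms
in Section~\ref{sec:forms}.
\begin{description}
\item[$A$] is $-\Delta_a+V$ on $L^2(\R^d;\CC^m)$.
\item[$L$] is $-\Delta_a$ on $L^2(\R^d;\CC^m)$.
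\item[$H$] is $-\Delta+\lambda$ on $L^2(\R^d;\CC)$, where $\lambda(x)$ is the
least eigenvalue of $V(x)$.
\end{description}
The generators of the semigroups induced by $e^{-tA}$ and $e^{-tL}$ on $L^p$,
$1\le p<\infty$, are denoted by $-A_p$ and $-L_p$. We put $\nabla_a=\nabla-ia$,
and $\Delta_au=-L_pu$ for $u\in D(L_p)$ (see Remark~\ref{rem:meaning}).
The following conditions are always in force.

\begin{hyps}
\begin{enumerate}[\rm(i)]
\item $a\in L^2_{\rm loc}(\R^d;\R^d)$.
\item $V\in L^1_{\rm loc}(\R^d;\R^{m\times m})$, and $V(x)$ is symmetric and
positive semidefinite for almost every $x$.
\end{enumerate}
\end{hyps}

Some assertions also require that, for a constant $\kappa\ge1$, the greatest
eigenvalue $\Lambda(x)$ of $V(x)$ satisfies
\begin{equation}\label{eq:kappa}
\Lambda\le\kappa\lambda\qquad\text{a.e. in }\R^d.
\end{equation}

\begin{theo}\label{main}
The following statements hold.
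\begin{enumerate}[\rm(a)]
\item {\bf Diamagnetic inequality.} $|e^{-tA}f|\le e^{-tH}|f|$ almost everywhere,
for all $t\ge0$ and $f\in L^2$.
\item {\bf Maximal inequality in $L^1$.} If \eqref{eq:kappa} holds, then
$D(A_1)\subset D(L_1)$ and
\[
\|\Delta_au\|_1\le(\kappa+1)\|A_1u\|_1,\qquad \|Vu\|_1\le\kappa\|A_1u\|_1,
\qquad u\in D(A_1).
\]
\item {\bf Maximal inequality in $L^p$.} If \eqref{eq:kappa} holds and
$\lambda\in B_q$ for some $q\in(1,\infty)$, then there is a constant $c$ such
that, for all $p\in[1,q]$, $D(A_p)\subset D(L_p)$ and
\[
\|\Delta_au\|_p\le(\kappa c+1)\|A_pu\|_p,\qquad \|Vu\|_p\le\kappa c\|A_pu\|_p,
\qquad u\in D(A_p).
\]
\item {\bf First-order Riesz transforms.} Let $1<p\le2$. Then $\nabla_aA^{-1/2}$
is of weak type $(1,1)$ with constant $2$, and it extends to $L^p$ with a bound
depending only on $p$. If \eqref{eq:kappa} holds, then $L^{1/2}A^{-1/2}$ extends
to $L^p$ with norm at most $(1+\kappa)^{(2-p)/p}$.
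\item {\bf Zero-order Riesz transforms.} If \eqref{eq:kappa} holds, $1<p\le2$ and
$0\le\alpha\le1/p$, then $V^\alpha A^{-\alpha}$ extends to a bounded operator
on $L^p$.
\end{enumerate}
\end{theo}

This contains \cite[Theorem~1.2]{ALLOR}, and (d) is somewhat stronger. In
\cite{ALLOR} that part requires $a\in L^q_{\rm loc}$ and
$\operatorname{div}a\in L^s_{\rm loc}$ for some $q>2$ and $s>1$, and
\eqref{eq:kappa} is assumed for both operators.

Let us compare the proof with earlier ones. Our arguments for (a) and (b) are
classical in kind. For (a) we insert one test function in the resolvent equation.
This method comes from Kato's inequality \cite{Kato72,LS}, and it also underlies
the domination criterion \cite[Theorem~2.30]{Ouh} applied in \cite{ALLOR}. The
scalar case of (b) is in \cite{Kato86}, and its transfer by domination is used in
\cite{BenAli,ALLOR}. We complete the transfer with a resolvent identity
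(Lemma~\ref{lem:res}). In (d), the same identity replaces the description of
$D(L_1)$ for which \cite{ALLOR} needs the regularity of $a$.

The scalar case of (c) is due to Shen \cite{Shen} and, for all $q>1$, to Auscher
and Ben Ali \cite{AB}. The latter combine weighted mean value inequalities for
subharmonic functions with an extrapolation theorem of good-$\lambda$ type. In
\cite{ALLOR} their result is applied to truncated potentials, whose reverse
H\"older constants must be controlled. We also use the mean value property, but
for the adjoint equation. There a single ball around each point gives a pointwise
bound by maximal functions, and no extrapolation or truncation of $V$ is needed.

The idea of bounding $L^{1/2}A^{-1/2}$ on $L^1$ is Dziuba\'nski's \cite{Dz}. We
follow his computation, as does \cite{ALLOR}, with resolvents in place of
Duhamel's formula. To reach $\nabla_aA^{-1/2}$, the authors of \cite{ALLOR} then
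quote the boundedness of $\nabla_aL^{-1/2}$ \cite{Sikora,DOY}. We use instead the
method of Ouyang, Spector and Stockdale \cite{OSS}, who derive the weak type
$(1,1)$ from an obstacle decomposition. It was extended to manifolds in
\cite{CJLL}, and to complex-valued functions and scalar magnetic operators by
Ouhabaz \cite{Ouh26a}. (For matrix potentials and $a=0$, a proof of the weak type
by singular integrals is in \cite{Ouh26b}.) Ba\~nuelos, Hormozi and Volberg
\cite{BHV} trace the decomposition back to Br\'ezis and Strauss \cite{BS}. Their
construction, which they describe as close to that of \cite{Ouh26a}, regularizes
a multivalued equation, solves it by a fixed point argument and passes to the
limit. Our contribution here is a shorter construction (Lemma~\ref{lem:dec}).
Both required bounds on the good part are imposed as constraints in a quadratic
minimization, and only one inequality remains to be checked.

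The scalar case of (e) is due to Kucharski and Wr\'obel \cite{KW}. The proof in
\cite{ALLOR} uses their theorem, two applications of Stein's interpolation
theorem and a bounded $H^\infty$-calculus for $A_p$. After domination, however,
all the operators involved are positive. H\"older's inequality then settles the
case $\alpha=1/p$, and a splitting in the manner of Hedberg \cite{Hed} gives the
smaller exponents.

\subsection*{Organization of the paper}
Section~\ref{sec:forms} defines the operators. Part (a) is proved in
Section~\ref{sec:dia}, parts (b) and (c) in Section~\ref{sec:max}, part (d) in
Section~\ref{sec:first} and part (e) in Section~\ref{sec:zero}.
Appendix~\ref{app} contains a mean value lemma and the facts on weights.

\subsection*{Notation}
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for Euclidean norms and inner
products, and $(f,g)=\int\langle f,g\rangle$. Function spaces and unmarked
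integrals are over $\R^d$, and the target space is omitted. We set
$X=L^1\cap L^\infty$. We fix a radially nonincreasing $\chi\in C_c^\infty$, equal
to $1$ near the origin, and put $\chi_n=\chi(\cdot/n)$.

The measure of a set $E$ is $|E|$, the average of $h$ over $E$ is $\av_Eh$, and
$M$ is the centered Hardy--Littlewood maximal operator over balls. An almost
everywhere positive $w\in L^q_{\rm loc}$ belongs to the reverse H\"older class
$B_q$ if $(\av_Qw^q)^{1/q}\le C\av_Qw$ for some $C$ and all cubes $Q$.

\section{The operators and their forms}\label{sec:forms}

Let $H^1_a=\{u\in L^2(\R^d;\CC^m):\nabla_au\in L^2\}$ and
\[
\fa(u,v)=(\nabla_au,\nabla_av)+(V^{1/2}u,V^{1/2}v),\qquad
D(\fa)=\{u\in H^1_a:V^{1/2}u\in L^2\}.
\]
The domain contains $C_c^\infty$, and the form is closed because $\nabla_a$ and
$V^{1/2}$ are closed operators. We let $A$ be the associated self-adjoint
operator. The choice $V=0$ gives $L$. The choice $m=1$, $a=0$, with potential
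$\lambda$, gives $H$, whose form is denoted by $\fh$.

The next lemma is well known.

\begin{lemma}\label{lem:chain}
If $u\in H^1_a$, then $\nabla_au=0$ a.e. on $\{u=0\}$, $|u|\in W^{1,2}$ and
\[
|u|\,\partial_k|u|=\re\langle(\partial_k-ia_k)u,u\rangle,\qquad
|\nabla|u||\le|\nabla_au|.
\]
\end{lemma}

\begin{proof}
Since $a_ku\in L^1_{\rm loc}$, we have $u\in W^{1,1}_{\rm loc}$. Hence
$\nabla u=0$ a.e. on $\{u=0\}$ \cite[Lemma~7.7]{GT}. For
$\rho=(|u|^2+\delta^2)^{1/2}$ the chain rule gives
$\rho\,\partial_k\rho=\re\langle\partial_ku,u\rangle
=\re\langle(\partial_k-ia_k)u,u\rangle$. Thus $|\nabla\rho|\le|\nabla_au|$, and
we may let $\delta\to0$ by dominated convergence.
\end{proof}

\section{The diamagnetic inequality and its consequences}\label{sec:dia}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $s>0$, $u=(s+A)^{-1}f$ and $v=(s+H)^{-1}|f|$. The function $v$ is real, and
testing its equation with its negative part shows that $v\ge0$. For $\delta>0$ put
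\[
\ph=(|u|-v-\delta)_+,\qquad \theta=\ph/\max\{|u|,\delta\}.
\]
Both $|u|$ and $\ph$ lie in $D(\fh)$. Moreover $0\le\theta\le1$, $\theta|u|=\ph$
and $|u|\nabla\theta=\nabla\ph-\theta\nabla|u|\in L^2$. Hence
$\theta u\in D(\fa)$, and by Lemma~\ref{lem:chain}
\[
\re\langle\nabla_au,\nabla_a(\theta u)\rangle
=\theta|\nabla_au|^2+\nabla|u|\cdot(\nabla\ph-\theta\nabla|u|)
\ge\nabla|u|\cdot\nabla\ph .
\]
Since also $\langle Vu,\theta u\rangle\ge\lambda|u|\ph$, we obtain
\[
(\fh+s)(|u|,\ph)\le\re(\fa+s)(u,\theta u)=\re(f,\theta u)\le(|f|,\ph)
=(\fh+s)(v,\ph).
\]
Therefore $s\|\ph\|_2^2\le(\fh+s)(|u|-v,\ph)\le0$. As $\delta$ is arbitrary,
\begin{equation}\label{eq:dom}
|(s+A)^{-1}f|\le(s+H)^{-1}|f|.
\end{equation}
Iteration gives $|(1+\frac tnA)^{-n}f|\le(1+\frac tnH)^{-n}|f|$, and we let
$n\to\infty$.
\end{proof}

The proof remains valid when $\lambda$ is replaced by $0$. So $e^{-tA}$, and its
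special cases $e^{-tL}$ and $e^{-tH}$, are dominated by $e^{t\Delta}$. They are
therefore $L^\infty$-contractive and induce consistent contraction semigroups on
$L^p$, $1\le p<\infty$. These are strongly continuous by dominated convergence,
since $\sup_{t\le1}e^{t\Delta}|f|\in X$ for $f\in C_c^\infty$.

\begin{lemma}\label{lem:mass}
If $s>0$ and $0\le h\in X$, then $\int(s+\lambda)(s+H)^{-1}h=\int h$.
\end{lemma}

\begin{proof}
The function $v=(s+H)^{-1}h$ is nonnegative, belongs to $X$ and satisfies
$\Delta v=(s+\lambda)v-h$ in distributions. Test with $\chi_n$, and note that
$\chi_n\uparrow1$ and $\int v\Delta\chi_n\to0$.
\end{proof}

\begin{lemma}\label{lem:res}
Assume \eqref{eq:kappa}. Let $s>0$, $f\in X$ and $u=(s+A)^{-1}f$. Then
\begin{equation}\label{eq:res}
|Vu|\le\kappa\lambda(s+H)^{-1}|f|\in L^1\qquad\text{and}\qquad
u=(s+L_1)^{-1}(f-Vu).
\end{equation}
\end{lemma}

\begin{proof}
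The first claim follows from \eqref{eq:dom} and Lemma~\ref{lem:mass}. Let
$g\in C_c^\infty$ and $\psi=(s+L)^{-1}g\in H^1_a\cap L^\infty$. The function
$\chi_n\psi\in H^1_a$ is bounded and compactly supported, so it lies in $D(\fa)$.
Thus
\[
(\nabla_au,\nabla_a(\chi_n\psi))+s(u,\chi_n\psi)=(f-Vu,\chi_n\psi).
\]
As $n\to\infty$, $\chi_n\psi\to\psi$ in $H^1_a$, and also pointwise and
boundedly. Hence
\[
(u,g)=(f-Vu,(s+L)^{-1}g)=((s+L_1)^{-1}(f-Vu),g).
\]
The last step uses the symmetry of $L$ and the density of $X$ in $L^1$.
\end{proof}

\section{Maximal inequalities}\label{sec:max}

We first prove the scalar estimate of \cite{Shen,AB}.

\begin{prop}\label{prop:RH}
If $\lambda\in B_q$, $1<q<\infty$, then there is $c\ge1$ such that
\begin{equation}\label{eq:RH}
\|\lambda(s+H)^{-1}h\|_p\le c\|h\|_p,\qquad s>0,\quad h\in X,\quad 1\le p\le q.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mass} and the Riesz--Thorin theorem we may take $p=q$. By
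positivity, duality and monotone convergence, it suffices to prove that
\[
\|v\|_{q'}\le c\|g\|_{q'}\qquad\text{for }v=(s+H)^{-1}(\lambda g),
\]
whenever $g\ge0$ and $g,\lambda g\in X$. Note that $0\le v\in X$ and
$\Delta v=(s+\lambda)v-\lambda g\in L^1$. Let $r>q$, $\beta$ and $C$ be as in
\eqref{eq:weights}. Since $r'<q'$, the operator
$\mathcal Mg=(M(g^{r'}))^{1/r'}$ is bounded on $L^{q'}$.

Let $x$ be a Lebesgue point of $v$ with $v(x)>0$. Lemma~\ref{lem:mean} provides a
ball $B$ centered at $x$ with $v(x)\le2\av_Bv$ and $\int_B\Delta v\le0$. The last
inequality implies
\[
\int_B\lambda v\le\int_B\lambda g .
\]
For $\delta>0$ let $E=\{y\in B:\lambda(y)<\delta\av_B\lambda\}$. By
\eqref{eq:weights} and Chebyshev's inequality, $|E|\le C\delta^\beta|B|$. We
split $B$ into $E$ and $B\setminus E$, and apply H\"older's inequality to both
terms:
\[
\frac{v(x)}2\le\frac1{|B|}\int_Ev+\frac{\av_B(\lambda g)}{\delta\av_B\lambda}
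\le(C\delta^\beta)^{1/r}\mathcal Mv(x)+\frac C\delta\,\mathcal Mg(x).
\]
The resulting bound on $v(x)$ is trivial where $v(x)=0$, so it holds almost
everywhere. Take $L^{q'}$-norms. Since $\|v\|_{q'}<\infty$, the first term on the
right is absorbed by the left-hand side for a small $\delta$, independent of $s$
and $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Estimate \eqref{eq:RH} is available in both cases: for (b) it holds with $p=c=1$
by Lemma~\ref{lem:mass}. So for $f\in X$ and $u=(s+A_p)^{-1}f$,
Lemma~\ref{lem:res} gives
\[
\|Vu\|_p\le\kappa c\|f\|_p,\qquad u=(s+L_p)^{-1}(f-Vu).
\]
Multiplication by $V$ is closed, so both relations extend to all $f\in L^p$.
Given $u\in D(A_p)$, take $f=(s+A_p)u$. The second relation says that
$u\in D(L_p)$ and $L_pu=A_pu-Vu$. The first gives
$\|Vu\|_p\le\kappa c\|A_pu\|_p$ as $s\to0$. The bound for $\Delta_au$ follows.
\end{proof}

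\begin{rem}\label{rem:meaning}
\begin{enumerate}[\rm(i)]
\item On the core $(1+A)^{-1}C_c^\infty$ of $A_p$, the function $-L_pu=Vu-Au$ is
the distribution $\sum_k(\partial_k-ia_k)^2u$. Hence our $\Delta_au$ agrees with
that of \cite{ALLOR}, where one passes from this core to $D(A_p)$ by density.
\item By \eqref{eq:weights}, $\lambda\in B_r$ for some $r>q$. So (c) also holds
for $p$ slightly larger than $q$, as stated in \cite[Section~4]{ALLOR}.
\end{enumerate}
\end{rem}

\section{First-order Riesz transforms}\label{sec:first}

Let $T$ be $\nabla_a$ or $L^{1/2}$. Then $\|Tu\|_2\le\|A^{1/2}u\|_2$ on $D(\fa)$.
By Lemma~\ref{lem:chain}, $A^{1/2}$ is injective, so its range is dense. Thus
$TA^{-1/2}$ extends to a contraction on $L^2$, and by the spectral theorem
\begin{equation}\label{eq:shift}
T(\eps+A)^{-1/2}=(TA^{-1/2})A^{1/2}(\eps+A)^{-1/2}\to TA^{-1/2}
\quad\text{strongly as }\eps\to0 .
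\end{equation}

We now construct the obstacle decomposition of \cite{OSS,Ouh26a,BHV} for
$\CC^m$-valued functions. Minimizing the energy of $f-g$ under an upper bound on
$g$ is the classical idea of partial balayage \cite{GS}. The competitor used
below is suggested by the bathtub principle \cite[Theorem~1.14]{LL}.

\begin{lemma}\label{lem:dec}
Let $S\ge\omega>0$ be self-adjoint on $L^2(\R^d;\CC^m)$, and let $e^{-tS}$ be
$L^\infty$-contractive for all $t>0$. For $f\in L^1\cap L^2$ and $\tau>0$ we can
write $f=Su+g$, with $u\in D(S)$ and
\[
\|g\|_\infty\le\tau,\qquad\|g\|_1\le\|f\|_1,\qquad\tau|\{u\ne0\}|\le\|f\|_1 .
\]
\end{lemma}

\begin{proof}
The set $K=\{g:\|g\|_\infty\le\tau,\ \|g\|_1\le\|f\|_1\}$ is convex, closed and
bounded in $L^2$. So the continuous convex functional $\|S^{-1/2}(f-g)\|_2^2$ has
a minimizer $g\in K$. Put $u=S^{-1}(f-g)$. Minimality gives
\begin{equation}\label{eq:EL}
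\re(\tilde g-g,u)\le0,\qquad\tilde g\in K.
\end{equation}
Suppose that $\tau|\{u\ne0\}|>\|f\|_1$. Then for some $\delta>0$ the set
$E=\{|u|>\delta\}$ satisfies $\|f\|_1<\tau|E|<\infty$. Write
\[
u=(\delta+\sigma)\psi,\qquad\sigma=(|u|-\delta)_+,\qquad
\psi=u/\max\{|u|,\delta\}\in L^2 .
\]
Here $|\psi|\le1$, $|\psi|=1$ on $E$, and $\sigma=0$ outside $E$. Since
$\int_E|g|\le\|f\|_1<\tau|E|$, some convex combination $\gamma$ of $|g|1_E$ and
$\tau1_E$ has integral $\|f\|_1$. Then $\gamma\psi\in K$ and $\gamma\ge|g|$ on
$E$, so \eqref{eq:EL} yields
\[
0\ge\int(\delta+\sigma)(\gamma-\re\langle g,\psi\rangle)
\ge\delta\big(\|f\|_1-\re(g,\psi)\big)\ge\delta\re(f-g,\psi)=\delta\re(Su,\psi).
\]
On the other hand, $|e^{-tS}\psi|\le1$ implies
$\re\langle\psi,\psi-e^{-tS}\psi\rangle\ge0$ on $E$. Hence
\[
\re(u-e^{-tS}u,\psi)=\int(\delta+\sigma)\re\langle\psi,\psi-e^{-tS}\psi\rangle
\ge\delta(1-e^{-t\omega})\|\psi\|_2^2 .
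\]
Dividing by $t$ and letting $t\to0$, we get
$\re(Su,\psi)\ge\delta\omega\|\psi\|_2^2>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
We prove that
\begin{align}
\tau|\{|\nabla_aA^{-1/2}f|>\tau\}|&\le2\|f\|_1,
&&f\in L^1\cap L^2,\ \tau>0,\label{eq:weak}\\
\|L^{1/2}A^{-1/2}f\|_1&\le(1+\kappa)\|f\|_1,
&&f\in X,\label{eq:strong}
\end{align}
the second under \eqref{eq:kappa}. Both operators are contractions on $L^2$. So
(d) then follows from the theorems of Marcinkiewicz and Riesz--Thorin, which hold
for vector-valued functions with the same constants.

Replacing $V$ by $V+\eps$ preserves \eqref{eq:kappa}. By \eqref{eq:shift} and
Fatou's lemma, we may therefore assume that $\lambda\ge\eps$ for some $\eps>0$.

\emph{Step 1: proof of \eqref{eq:weak}.} This deduction is the one in \cite{OSS}.
The subordination formula
$e^{-tA^{1/2}}=\int_0^\infty(\pi r)^{-1/2}e^{-r}e^{-t^2A/(4r)}\,dr$ shows that
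Lemma~\ref{lem:dec} applies to $S=A^{1/2}$. We get
$\nabla_aA^{-1/2}f=\nabla_au+\nabla_aA^{-1/2}g$, with $\|g\|_2^2\le\tau\|f\|_1$.
Since $\nabla_au=0$ a.e. on $\{u=0\}$, Chebyshev's inequality gives
\[
|\{|\nabla_aA^{-1/2}f|>\tau\}|\le|\{u\ne0\}|+\tau^{-2}\|g\|_2^2
\le2\tau^{-1}\|f\|_1 .
\]

\emph{Step 2: proof of \eqref{eq:strong}.} Let
$u=A^{-1/2}f=\int_0^\infty(\pi t)^{-1/2}e^{-tA}f\,dt$. Then $u\in D(\fa)$, and
$|u|\le H^{-1/2}|f|\in X$ by (a) and $\lambda\ge\eps$. Apply the formula
$z^{1/2}=\frac1\pi\int_0^\infty s^{-1/2}(1-\frac s{s+z})\,ds$ to $A$ and to $L$.
Together with \eqref{eq:res}, it gives
\begin{align*}
f-L^{1/2}u&=\frac1\pi\int_0^\infty s^{1/2}\big((s+L)^{-1}-(s+A)^{-1}\big)u\,ds\\
&=\frac1\pi\int_0^\infty s^{1/2}(s+L_1)^{-1}V(s+A)^{-1}u\,ds,
\end{align*}
as improper integrals in $L^2$. The operator $s(s+L_1)^{-1}$ is a contraction on
$L^1$. By Fatou's lemma and the inequality in \eqref{eq:res},
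\[
\|f-L^{1/2}u\|_1\le\frac\kappa\pi\int_0^\infty s^{-1/2}
\big\|\lambda(s+H)^{-1}|u|\big\|_1\,ds
=\kappa\int\lambda H^{-1/2}|u|\le\kappa\int\lambda H^{-1}|f| .
\]
The last integral equals $\|f\|_1$, by Lemma~\ref{lem:mass} for the potential
$\lambda-\eps$ and $s=\eps$.
\end{proof}

\section{Zero-order Riesz transforms}\label{sec:zero}

As usual, we take semigroup orbits to be jointly measurable in $(t,x)$, so that
their Bochner integrals can be computed pointwise almost everywhere. For
$\alpha>0$ and $0\le h\in L^2$ put
\[
I_\alpha h(x)=\int_0^\infty(t\lambda(x))^\alpha\,e^{-tH}h(x)\,\frac{dt}t
\in[0,\infty].
\]

\begin{prop}\label{prop:zero}
If $1<p\le2$, $0<\alpha\le1/p$ and $0\le h\in L^2\cap L^p$, then
\[
\|I_\alpha h\|_p\le\alpha^{-1}\|Mh\|_p+\sqrt\pi\,\|h\|_p .
\]
\end{prop}

\begin{proof}
By monotone convergence we may assume that $h\in X$. The function $I_\alpha h$ is
the increasing limit of $\Gamma(\alpha)\lambda^\alpha(\eps+H)^{-\alpha}h$ as
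$\eps\downarrow0$. So Lemma~\ref{lem:mass} and the inequality
$\|\lambda^{1/2}v\|_2^2\le\fh(v,v)$ give
\[
\|I_1(h^p)\|_1\le\|h\|_p^p,\qquad
\|I_{1/2}(h^{p/2})\|_2\le\sqrt\pi\,\|h\|_p^{p/2}.
\]
Write $\frac1p=\frac{1-\theta}2+\theta$. For all $b,t>0$, Young's inequality gives
\[
t^{1/p}h\le(1-\theta)b^{-\theta}t^{1/2}h^{p/2}+\theta b^{1-\theta}th^p .
\]
Apply the positive operator $e^{-tH}$, integrate against $dt/t$, minimize over
rational $b$ and multiply by $\lambda^{1/p}$. The result is
\[
I_{1/p}h\le\big(I_{1/2}(h^{p/2})\big)^{1-\theta}\big(I_1(h^p)\big)^\theta .
\]
Hence $\|I_{1/p}h\|_p\le\sqrt\pi\,\|h\|_p$ by H\"older's inequality.

Now split the integral defining $I_\alpha h(x)$. Where $t\lambda(x)\le1$, use
$e^{-tH}h\le e^{t\Delta}h\le Mh$. Elsewhere, use
$(t\lambda(x))^\alpha\le(t\lambda(x))^{1/p}$. This gives
$I_\alpha h\le\alpha^{-1}Mh+I_{1/p}h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(e)]
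The case $\alpha=0$ is trivial. Let $\alpha>0$ and $f\in L^2\cap L^p$. By (a) and
\eqref{eq:kappa}, $|V^\alpha e^{-tA}f|\le\kappa^\alpha\lambda^\alpha e^{-tH}|f|$.
By Proposition~\ref{prop:zero}, the integral
\begin{equation}\label{eq:zero}
V^\alpha A^{-\alpha}f(x)=\frac1{\Gamma(\alpha)}\int_0^\infty
t^{\alpha-1}V(x)^\alpha e^{-tA}f(x)\,dt
\end{equation}
converges absolutely for almost every $x$, and its modulus is at most
$\kappa^\alpha\Gamma(\alpha)^{-1}I_\alpha|f|(x)$. The maximal theorem completes
the proof.
\end{proof}

\begin{rem}
By dominated convergence, \eqref{eq:zero} is the limit of
$V^\alpha(n^{-1}+A)^{-\alpha}f$, almost everywhere and in $L^p$. It therefore
equals $V^\alpha u$ if $f=A^\alpha u$. It also agrees with the definition in
\cite[Section~6]{ALLOR}, because the truncations $V_n(x)$ used there equal $V(x)$
for large $n$.
\end{rem}

\appendix
\section{Auxiliary results}\label{app}

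\subsection{A mean value lemma}

\begin{lemma}\label{lem:mean}
Let $v\in L^1$ be real-valued, with $\Delta v\in L^1_{\rm loc}$, and let $x$ be a
Lebesgue point of $v$ with $v(x)>0$. Then some ball $B$ centered at $x$ satisfies
$v(x)\le2\av_Bv$ and $\int_B\Delta v\le0$.
\end{lemma}

\begin{proof}
Let $\phi(r)=\av_{B(x,r)}v$. For smooth $v$, integration by parts gives
\[
r|B(x,r)|\,\phi'(r)=\int_{B(x,r)}(y-x)\cdot\nabla v\,dy
=\int_{B(x,r)}\frac{r^2-|y-x|^2}2\,\Delta v\,dy .
\]
Consequently, for every $R>0$,
\[
\phi(R)-\phi(R/2)=\int_{R/2}^R\frac1{r|B(x,r)|}\int_0^r\rho
\bigg(\int_{B(x,\rho)}\Delta v\bigg)d\rho\,dr .
\]
By mollification, this identity holds for the given $v$. The function $\phi$ is
continuous, with $\phi(0+)=v(x)$ and $\phi(\infty)=0$. Let $R$ be the least radius
with $\phi(R)=v(x)/2$, so that $\phi>v(x)/2$ on $(0,R)$. The left-hand side above
is then negative. Hence $\int_{B(x,\rho)}\Delta v<0$ for some $\rho<R$, and we
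take $B=B(x,\rho)$.
\end{proof}

\subsection{Two properties of reverse H\"older weights}

If $w\in B_q$, $1<q<\infty$, then there are $r>q$ and $\beta,C>0$ such that, for
all balls $B$,
\begin{equation}\label{eq:weights}
(\av_Bw^r)^{1/r}\le C\av_Bw,\qquad \av_B(w^{-\beta})\le C(\av_Bw)^{-\beta}.
\end{equation}
The first inequality is Gehring's lemma \cite{Geh}. The second says that $w$
belongs to some Muckenhoupt class \cite{CF}; see also \cite[Chapter~V]{Stein}.
Cubes and balls are interchangeable here because such weights are doubling.

\begin{thebibliography}{99}

\bibitem{ALLOR} D. Addona, V. Leone, L. Lorenzi, E.M. Ouhabaz, A. Rhandi,
\emph{Maximal inequalities and Riesz transforms for vector-valued magnetic
Schr\"odinger operators}, arXiv:2605.19438.

\bibitem{ALLR} D. Addona, V. Leone, L. Lorenzi, A. Rhandi, \emph{$L^p$ maximal
regularity for vector-valued Schr\"odinger operators}, arXiv:2401.00479.

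\bibitem{AB} P. Auscher, B. Ben Ali, \emph{Maximal inequalities and Riesz
transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative
potentials}, Ann. Inst. Fourier \textbf{57} (2007), 1975--2013.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi, A. Volberg, \emph{The Br\'ezis--Strauss
decomposition and its applications}, arXiv:2612.06870.

\bibitem{BenAli} B. Ben Ali, \emph{Maximal inequalities and Riesz transform
estimates on $L^p$ spaces for magnetic Schr\"odinger operators II},
arXiv:0905.0265.

\bibitem{BS} H. Br\'ezis, W.A. Strauss, \emph{Semi-linear second-order elliptic
equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \emph{The Coulhon--Duong
conjecture for the Riesz transform on complete Riemannian manifolds},
arXiv:2609.23503.

\bibitem{CF} R.R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for
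maximal functions and singular integrals}, Studia Math. \textbf{51} (1974),
241--250.

\bibitem{DOY} X.T. Duong, E.M. Ouhabaz, L. Yan, \emph{Endpoint estimates for Riesz
transforms of magnetic Schr\"odinger operators}, Ark. Mat. \textbf{44} (2006),
261--275.

\bibitem{Dz} J. Dziuba\'nski, \emph{On dimension-free and potential-free estimates
for Riesz transforms associated with Schr\"odinger operators}, arXiv:2412.19922.

\bibitem{Geh} F.W. Gehring, \emph{The $L^p$-integrability of the partial
derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973),
265--277.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GS} B. Gustafsson, M. Sakai, \emph{Properties of some balayage operators,
with applications to quadrature domains and moving boundary problems}, Nonlinear
Anal. \textbf{22} (1994), 1221--1245.

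\bibitem{Hed} L.I. Hedberg, \emph{On certain convolution inequalities}, Proc.
Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{Kato72} T. Kato, \emph{Schr\"odinger operators with singular potentials},
Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{Kato86} T. Kato, \emph{$L^p$-theory of Schr\"odinger operators with a
singular potential}, in: Aspects of Positivity in Functional Analysis,
North-Holland, 1986, 63--78.

\bibitem{KW} M. Kucharski, B. Wr\'obel, \emph{On $L^p$ estimates for
positivity-preserving Riesz transforms related to Schr\"odinger operators},
arXiv:2203.15530.

\bibitem{LS} H. Leinfelder, C.G. Simader, \emph{Schr\"odinger operators with
singular magnetic vector potentials}, Math. Z. \textbf{176} (1981), 1--19.

\bibitem{LL} E.H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical
Society, 2001.

\bibitem{Ouh} E.M. Ouhabaz, \emph{Analysis of Heat Equations on Domains},
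Princeton University Press, 2005.

\bibitem{Ouh26a} E.M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz
transforms of elliptic operators and magnetic Schr\"odinger operators},
arXiv:2610.19469.

\bibitem{Ouh26b} E.M. Ouhabaz, \emph{$\mathcal R$-boundedness of Riesz transforms
and spectral multipliers of Schr\"odinger operators}, arXiv:2610.19463.

\bibitem{OSS} Y. Ouyang, D. Spector, C.B. Stockdale, \emph{A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$},
arXiv:2608.18068.

\bibitem{Shen} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with
certain potentials}, Ann. Inst. Fourier \textbf{45} (1995), 513--546.

\bibitem{Sikora} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method
of wave equation}, Math. Z. \textbf{247} (2004), 643--662.

\bibitem{Stein} E.M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

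\end{thebibliography}

\end{document}
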